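\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\aut}{\mathfrak{aut}\,}
\newcommand{\dd}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Cat}{Cat}

\newtheorem*{main}{Main theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[Homogeneous hypersurfaces in $\C^N$]{Homogeneous hypersurfaces in $\C^N$, associated with Lie algebras having an abelian subalgebra of codimension two}
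\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beloshapka and Kossovskiy classified the hypersurfaces in $\C^3$ which are homogeneous under the automorphism algebra $\g$ of the model CR-cubic. This algebra has an abelian ideal of codimension two. We replace $\g$ by an arbitrary Lie algebra with an abelian subalgebra of codimension two, and $\C^3$ by $\C^N$. For every $N\ge4$ we list the holomorphically non-degenerate homogeneous hypersurfaces that arise, decide which of them are equivalent, and compute their infinitesimal automorphism algebras. We also classify the local transitive actions of the $(2N-1)$-dimensional analogue of $\g$ on hypersurfaces in $\C^N$. For $N\geq 4$ their types are counted by the Catalan numbers.
\end{abstract}

\maketitle

\section{Introduction}

A real hypersurface in a complex space usually has no holomorphic symmetries at all. The hypersurfaces with a transitive algebra of symmetries are rare enough that one can try to list them, and a natural way to do so is to fix a Lie algebra and to look for all its orbits. This is normally done for one algebra and one dimension at a time. In this paper we treat at once, in all dimensions, a large class of Lie algebras which contains the automorphism algebra of the model CR-cubic.

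We first fix the terminology. All hypersurfaces are real-analytic. Let $M_p$ be the germ of a hypersurface $M\subset\C^N$ at a point $p$.

1) The \emph{infinitesimal automorphism algebra} $\aut M_p$ is the real Lie algebra of germs of holomorphic vector fields $X$ such that $X+\bar X$ is tangent to $M$. The fields vanishing at $p$ form the \emph{isotropy subalgebra}.

2) $M$ is \emph{(locally) homogeneous} if at each point $p$ the values of $\aut M_p$ span $T_pM$. It is \emph{$\mathfrak h$-homogeneous} if this is achieved by a homomorphic image of the Lie algebra $\mathfrak h$. Two connected homogeneous hypersurfaces are \emph{equivalent} if they have biholomorphic germs. Two local actions of $\mathfrak h$ are equivalent if they differ by a local biholomorphism and an automorphism of $\mathfrak h$.

3) $M$ is \emph{holomorphically degenerate} if $X,iX\in\aut M_p$ for some $p$ and some $X\neq0$. Otherwise, for $N\ge2$, the algebra $\aut M_p$ is finite-dimensional \cite{stanton}. A hypersurface which is $k$-nondegenerate for some $k$ is holomorphically non-degenerate (see \cite{ber}).

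Homogeneous hypersurfaces in $\C^2$ were listed by E.~Cartan \cite{cartan}, and the Levi degenerate ones in $\C^3$ by Fels and Kaup \cite{fk}. Beloshapka and Kossovskiy \cite{bk} considered the 5-dimensional automorphism algebra $\g$ of the cubic
$$\im w_2=|z|^2,\qquad \im w_3=2\re(z^2\bar z).$$
They found four types $A,A_1,A_0,B$ of transitive actions of $\g$ on hypersurfaces in $\C^3$, classified the orbits and computed their automorphisms. The classification in $\C^3$ has since been completed by Doubrov, Medvedev and The \cite{dmt1}, Kossovskiy and Loboda \cite{kl}, Loboda \cite{loboda}, and Doubrov, Merker and The \cite{dmt2}. Abelian ideals of codimension two, such as the one in $\g$, are central there. By \cite{kl,dmt2}, a Levi non-degenerate homogeneous hypersurface in $\C^3$ whose automorphism algebra is 5-dimensional and has such an ideal is a tube.

For $N\ge4$ only parts of the picture are known. Loboda, Akopyan and Krutskikh \cite{lak} showed that the hypersurface orbits in $\C^4$ of the 73 indecomposable nilpotent 7-dimensional algebras with a 5-dimensional abelian ideal are Levi degenerate. Also in $\C^4$, there is a unique homogeneous 3-nondegenerate hypersurface \cite{ks}, and there are nine homogeneous 2-nondegenerate models \cite{sykes,gs}. In arbitrary dimension, particular Levi degenerate examples and families are studied in \cite{lab,mm,kks}.

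We classify, in every dimension, the homogeneous hypersurfaces with the following property:
\begin{itemize}
\item[$(*)$] \emph{$\aut M_p$ contains an abelian subalgebra whose values at $p$ span a subspace of codimension at most two in $T_pM$.}
\end{itemize}
If $\mathfrak h$ is any Lie algebra with an abelian subalgebra of codimension at most two, then every $\mathfrak h$-homogeneous hypersurface satisfies $(*)$. The subalgebra need not be an ideal, and the action need not be simply transitive.

We also extend the classification of actions in \cite{bk}. The tube $\im z_j=(\im z_1)^j$, $2\le j\le n$, over the rational normal curve admits the $(n+2)$-dimensional algebra $\g_n$ spanned by
$$\dd_{z_1},\dots,\dd_{z_n},\qquad i\dd_{z_1}+\sum_{j\ge2}jz_{j-1}\dd_{z_j},\qquad \sum_{j\geq 1} jz_j\dd_{z_j}.$$
For $n=3$ this tube is equivalent to the cubic and $\g_3=\g$ \cite[section 2]{bk}. The algebra $\g_{2m-1}$ has the dimension of a hypersurface in $\C^{m+1}$.

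Let $z=x+iy$ and $w=(w_0,\dots,w_{m-1})$ be the coordinates in $\C^{m+1}$. We call a set of non-negative integers $K=\{k_0<\dots<k_{m-1}\}$ a \emph{P\'olya set} if $k_j\le2j$ for all $j$, and a \emph{strict} P\'olya set if moreover $k_j<2j$ for $j\ge1$. The number of P\'olya sets with $m$ elements is the Catalan number $\Cat_m=\frac1{m+1}\binom{2m}m$ (see \cite{stanley}). Deleting $0$ and subtracting $1$ shows that $\Cat_{m-1}$ of them are strict. Put
$$K_0=\{0,1,\dots,m-1\},\qquad d_K=m(2m-1)-2\sum k_j,\qquad\text{so that } d_{K_0}=m^2.$$
For $\alpha\in\R$ let $b_\alpha(y)=y^\alpha\log y$ if $\alpha\in\{0,1,\dots,2m-1\}$, and $b_\alpha(y)=y^\alpha$ otherwise. For a monic complex polynomial $P$ of degree $m$ let $v_0,\dots,v_{m-1}$ be a basis of solutions of $P(d/dz)v=0$, and let $\psi$ be a solution of $P(d/dz)\psi=1$. Roots of polynomials are counted with multiplicity.

\begin{main}
{\rm(1)} A homogeneous hypersurface satisfying $(*)$ is equivalent to a product $M'\times\C^l$, $l\geq 0$, where $M'$ is homogeneous, holomorphically non-degenerate and unique up to equivalence. Either $M'$ lies in a space of dimension at most $3$, or $M'\subset\C^{m+1}$ with $m\ge3$ is equivalent to one of the hypersurfaces
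\begin{align*}
T_K:&\quad \sum y^{k_j}\im w_j=0,\quad y>0;\\
T_{K,\alpha}:&\quad \sum y^{k_j}\im w_j=b_\alpha(y),\quad y>0;\\
E_P^\varepsilon:&\quad \im\sum\overline{v_j(z)}\,w_j=\varepsilon|\psi(z)|^2;\\
R:&\quad \im\sum\bar z^jw_j=(1+|z|^2)^{m-1}\log(1+|z|^2).
\end{align*}
Here $K$ is a strict P\'olya set, $\alpha\in\R$ and $\varepsilon\in\{0,1\}$. Conversely, all these hypersurfaces are homogeneous and satisfy $(*)$. They are $(m-1)$-nondegenerate, and their Levi forms have signature $(1,1)$.

\smallskip
{\rm(2)} For $m\geq 3$ the equivalences within this list are exactly those generated by the following ones:
\begin{itemize}
\item[(a)] $E_P^0\sim E_Q^0$ if an invertible complex affine map of $\C$ takes the roots of $P$ to the roots of $Q$;
\item[(b)] $E_P^1\sim E_Q^1$ if multiplication by a non-zero number does so;
\item[(c)] $E_P^0\sim T_{K_0}$ if the roots of $P$ are $\mu,\mu+\delta,\dots,\mu+(m-1)\delta$ with $\mu,\delta\in\C$;
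\item[(d)] $E_P^1\sim T_{K_0,2m}$ if the roots of $P$ are $\delta,2\delta,\dots,m\delta$ with $\delta\in\C$.
\end{itemize}

\smallskip
{\rm(3)} For $m\geq 3$ the infinitesimal automorphism algebra of a listed hypersurface has an abelian ideal with quotient $\s$ as follows. The last five rows refer to the hypersurfaces not equivalent to those in the first three.
$$\begin{array}{l|l|l}
M&\s&\dim\aut M_p\\ \hline
T_{K_0}&\mathfrak{sl}(2,\C)\oplus\R&m^2+7\\
T_{K_0,2m}&\mathfrak{aff}(1,\C)&m^2+4\\
T_{K_0,m-1}&\mathfrak{sl}(2,\R)&m^2+3\\ \hline
T_K&\mathfrak{aff}(1,\R)\oplus\R&d_K+3\\
T_{K,\alpha}&\mathfrak{aff}(1,\R)&d_K+2\\
E_P^0&\R^3&m^2+3\\
E_P^1&\R^2&m^2+2\\
R&\mathfrak{su}(2)&m^2+3
\end{array}$$

\smallskip
{\rm(4)} For $m\ge3$ the algebra $\g_{2m-1}$ has exactly $\Cat_m$ types of local transitive actions on hypersurfaces in $\C^{m+1}$. These are the actions $B_K$ of section 6, indexed by the P\'olya sets with $m$ elements, and actions of different types are inequivalent. Up to equivalence, the orbits are the $\Cat_0+\dots+\Cat_{m-1}$ pairwise inequivalent hypersurfaces $T_{K'}\times\C^{m-|K'|}$, where $K'$ is a strict P\'olya set and $1\le|K'|\le m$.
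\end{main}

\begin{remark}
Let us compare the theorem with the situation in $\C^3$.

(1) For $m=2$ the two actions $B_K$ are the types $A_0$ and $B$ of \cite{bk}. The types $A$ and $A_1$ have no counterpart among actions on hypersurfaces in higher dimension.

(2) Most of the $\g$-homogeneous hypersurfaces in $\C^3$ have trivial isotropy. For $m\geq 3$ the isotropy subalgebra always has dimension at least $m-1$, and this bound is sharp (corollary \ref{c:iso}).

(3) Every $\g$-homogeneous hypersurface in $\C^3$ is equivalent to a tube. The family $E_P^1$ has $2m-2$ real moduli, and its general member is not equivalent to a tube (corollary \ref{c:tube}).

(4) The Poincar\'e--Alexander property found in \cite{bk} persists. For $K\ne K_0$ all local automorphisms of $T_K$ and $T_{K,\alpha}$ are global and polynomial (corollary \ref{c:pa}).
\end{remark}

\begin{remark}
Some members of the list are known. The hypersurface $T_{K_0}$ is equivalent to Labovskii's example \cite{lab}. Its $m^2$-dimensional abelian algebra is written out in \cite{mm}, and in $\C^4$ it is the model with 16 symmetries of \cite{pz,gs}. For $m=2$ the equations of $T_{K_0,\alpha}$ and $E^1_P$ give tubes and hypersurfaces of Winkelmann type from \cite{dmt1}. For $m=3$ the tubes $T_{K_0,\alpha}$ belong to the family of Kol\'a\v r, Kossovskiy and Sykes \cite{kks}. They classify their family for $N\ge6$ by the fourth derivative of a function, which plays the role of $b^{(2m)}$ below. Bases of individual tubes may also occur in lists of affinely homogeneous hypersurfaces.

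As for the method, the rectification of commuting fields is the starting point of \cite{bk} as well. We also use Freeman's straightening \cite{freeman}, the classical invariants of linear differential equations \cite{wil}, P\'olya's theorem on two-point interpolation \cite{polya}, and the description of homogeneous CR-manifolds by complex subalgebras \cite{mn,fk}.
\end{remark}

In section 2 we reduce the problem to one about functions of the single variable $z$. Section 3 explains where the P\'olya sets come from. The list is obtained in section 4, its equivalences and automorphisms in section 5, and the actions of $\g_{2m-1}$ in section 6.

\section{Ruled hypersurfaces and their holomorphic mappings}

In this section we show that $(*)$ leads to an equation which is affine in all variables but one, and we describe all mappings between such hypersurfaces. Nearby germs of a homogeneous hypersurface are equivalent, so we move the base point whenever it is convenient.

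\begin{lemma}\label{l:cyl}
A homogeneous hypersurface $M$ is equivalent to $M'\times\C^l$, where $M'$ is homogeneous, holomorphically non-degenerate and unique up to equivalence. If $M$ satisfies $(*)$, so does $M'$.
\end{lemma}

\begin{proof}
Suppose that $X,iX\in\aut M_p$ and $X\ne0$. Then $X$ is non-zero at some point of $M$, and by rectifying it there we split off a factor $\C$. Repeating this, we reach a product $M'\times\C^l$ with $M'$ holomorphically non-degenerate. On this product the fields $X$ for which both $X$ and $iX$ are infinitesimal automorphisms are exactly the fields tangent to the second factor. Hence biholomorphisms between such products, and their infinitesimal automorphisms, project to the first factors. All the claims follow.
\end{proof}

Write $\dd=\dd/\dd z$ and $\db=\dd/\dd\bar z$, and let $\OO$ be the ring of germs of holomorphic functions at a point $z_0\in\C$. We call a hypersurface in $\C^{m+1}$ \emph{ruled} if it has an equation
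\begin{equation}\label{e:ruled}
\rho:=\im(a\cdot w)-b=0,\qquad W(a):=\det(\db^{\,i}a_j)_{0\le i,j<m}\ne0,
\end{equation}
where $a=(a_0,\dots,a_{m-1})$ and $b$ are real-analytic functions of $z$, and $b$ is real. We attach to it the free $\OO$-module
$$\E=\{a\cdot f:\ f\in\OO^m\}.$$
Treating $\bar z$ as an independent variable, we see that $\E$ is the kernel of a unique operator
$$D=\db^m+e_1\db^{m-1}+\dots+e_m$$
with real-analytic coefficients. Note that $W(\la a)=\la^mW(a)$ for any function $\la$, and that the Wronskians of two bases of $\E$ differ by a holomorphic factor.

An \emph{equivalence} of two pairs $(\E,b)$ and $(\tilde\E,\tilde b)$ consists of a local biholomorphism $\ph$ of $\C$ and a non-vanishing real function $\la$ such that
\begin{equation}\label{e:eq}
\E=\la\,\ph^*\tilde\E,\qquad \la\,\ph^*\tilde b-b\in\im\E .
\end{equation}
In this case $\la\ph^*\tilde a=aA^{-1}$ and $\la\ph^*\tilde b-b=\im(a\cdot f)$, with a holomorphic invertible matrix $A$ and $f\in\OO^m$. The mapping
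\begin{equation}\label{e:map}
F(z,w)=\bigl(\ph(z),\,A(z)(w+f(z))\bigr)
\end{equation}
satisfies $\la\cdot\tilde\rho\circ F=\rho$, so it takes the first hypersurface to the second.

Let $\E_\R$ be the space of real-valued elements of $\E$. A function $u\in\E_\R$ satisfies $Du=\bar Du=0$, so its Taylor series is determined by the Hermitian matrix $(\dd^i\db^ju(z_0))_{i,j<m}$. Thus $\dim\E_\R\le m^2$. A field $f(z)\dd_w=\sum f_j(z)\dd_{w_j}$ is an infinitesimal automorphism if and only if $a\cdot f\in\E_\R$. We call such fields \emph{vertical translations}. Their values $f(z_0)$ lie in the real hyperplane $\im(a(z_0)\cdot w)=0$, and we say that $\E$ is \emph{ample} if they fill it. Ampleness is preserved by equivalences and by small shifts of $z_0$, and it implies $(*)$.

\begin{lemma}\label{l:ruled}
Let $M\subset\C^{m+1}$, $m\ge3$, be holomorphically non-degenerate and satisfy $(*)$. Then in suitable coordinates near some point $M$ is ruled, and its module is ample.
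\end{lemma}

\begin{proof}
Choose an abelian subalgebra $\mathfrak a\subset\aut M_p$ of dimension $2m-1$ whose values at $p$ span a real space of the same dimension. A proper complex analytic set cannot contain $M$, so we may assume that the complex rank $r$ of $\mathfrak a$ is constant near $p$ in $\C^{m+1}$. Clearly $r\ge m$. We rectify simultaneously $r$ fields from $\mathfrak a$ which are independent over $\C$ at $p$.

If $r=m+1$, all fields in $\mathfrak a$ become constant. Since $2m-1>m+1$, the space $\mathfrak a$ then contains a complex line, and $M$ is holomorphically degenerate. So $r=m$. The rectified fields are $\dd_{w_0},\dots,\dd_{w_{m-1}}$, and every field in $\mathfrak a$ has the form $f(z)\dd_w$.

If $z|_M$ had real rank at most one everywhere, all fields $\dd_{w_j},i\dd_{w_j}$ would be infinitesimal automorphisms. So we may assume that $z|_M$ is a submersion. Its fibre over $z$ is a real hypersurface in $\C^m$, invariant under the translations by the vectors $f(z)$, and these vectors fill a real hyperplane. Hence the fibre is a piece of an affine hyperplane, and $M$ has an equation $\im(a\cdot w)=b$.

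If $W(a)\equiv0$, then the $a_j$ are linearly dependent over the constants of $\db$, that is, over the meromorphic functions of $z$. So $a\cdot f=0$ for some non-zero $f\in\OO^m$, and both $f\dd_w$ and $if\dd_w$ lie in $\aut M_p$, which is impossible. Thus $W(a)\ne0$ after a further shift of $p$. The fields from $\mathfrak a$ show that $\E$ is ample.
\end{proof}

\begin{lemma}\label{l:maps}
For $m\ge2$ a ruled hypersurface is $(m-1)$-nondegenerate and its Levi form has signature $(1,1)$. For $m\ge3$ every biholomorphism between germs of ruled hypersurfaces has the form \eqref{e:map} and comes from an equivalence \eqref{e:eq}.
\end{lemma}

\begin{proof}
Replacing $(\bar z,\bar w)$ by independent variables $(\zeta,\omega)$ in $2i\rho$, we get
$$\varrho=a(z,\zeta)\cdot w-a^*(z,\zeta)\cdot\omega-2ib(z,\zeta),$$
where $a^*$ is the complexification of $\bar a$. Fix $Z=(z,w)$ and let $S_Z=\{(\zeta,\omega):\varrho=0\}$. On $S_Z$ consider the covector
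$$d_Z\varrho=\varrho_z\,dz+a(z,\zeta)\cdot dw .$$
The vectors $a^*$ and $a^*_z$ are independent, so $\zeta$ and $\varrho_z$ are part of a coordinate system on $S_Z$. Hence for $k\ge1$ the derivatives of $d_Z\varrho$ along $S_Z$ of order at most $k$ span the space
$$\Pi_k(\zeta)=\langle dz,\ a\cdot dw,\ \dots,\ \dd_\zeta^ka\cdot dw\rangle ,$$
whose dimension is $k+2$ for $k\le m-1$. This means that the Levi form has rank two and that the hypersurface is $(m-1)$-nondegenerate. The Levi form vanishes on the hyperplane $dz=0$ of the complex tangent space, so it is indefinite.

Let $m\ge3$. We claim that the intersection of the spaces $\Pi_1(\zeta)$, with $\zeta$ in an open set, is $\C\,dz$. Indeed, if a constant vector equals $\alpha(\zeta)a+\beta(\zeta)a_\zeta$, then
$$\alpha'a+(\alpha+\beta')a_\zeta+\beta a_{\zeta\zeta}=0,$$
whence $\beta=\alpha=0$.

Now let $F=(\ph,\Psi)$ be a biholomorphism between two ruled germs. Then $\tilde\varrho\circ(F,\bar F)=U\varrho$ with $U\ne0$, and therefore
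\begin{equation}\label{e:conormal}
F^*(d_{\tilde Z}\tilde\varrho)=U\,d_Z\varrho\quad\text{on }S_Z .
\end{equation}
The linear map $F^*$ does not depend on the point of $S_Z$, so it takes the spaces $\tilde\Pi_1$ to the spaces $\Pi_1$. By the claim $F^*d\tilde z$ is proportional to $dz$, that is, $\ph=\ph(z)$.

By \eqref{e:conormal}, the row $\tilde a(\ph(z),\bar\ph(\zeta))\,\Psi_w(z,w)$ is proportional to $a(z,\zeta)$ for all $z,w,\zeta$. Fix $w^0$ and put $A(z)=\Psi_w(z,w^0)$. Then all the rows $\tilde a(\ph(z),\bar\ph(\zeta))$ are eigenvectors of $\Psi_w(z,w)A(z)^{-1}$. The eigenvalue is continuous in $\zeta$ and takes finitely many values, so it does not depend on $\zeta$. These rows span $\C^m$, so $\Psi_w=\mu(z,w)A(z)$ with a scalar $\mu$. For fixed $z$ the $j$-th component of $A^{-1}\Psi$ then depends only on $w_j$, and so does its derivative $\mu$. As this holds for every $j$, we get $\mu=1$, and $F$ has the form \eqref{e:map}.

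Finally, $\rho$ and $\tilde\rho\circ F$ are real affine functions of $w$ with the same zeros. So $\rho=\la\cdot\tilde\rho\circ F$ with a real function $\la$ of $z$, which gives \eqref{e:eq}.
\end{proof}

We turn to the infinitesimal version. Let $\s(\E,b)$ be the Lie algebra of the operators
$$Y=\xi\dd+\bar\xi\db+\la,\qquad \xi\in\OO,\quad \la=\bar\la,$$
such that $Y\E\subset\E$ and $Yb\in\im\E$.

\begin{lemma}\label{l:aut}
Let $M$ be ruled and $m\geq 2$. The fields of the form
\begin{equation}\label{e:field}
X=\xi(z)\dd_z+(A(z)w+f(z))\dd_w
\end{equation}
in $\aut M_p$ form an algebra with the abelian ideal $\E_\R$ and the quotient $\s(\E,b)$, which acts on the ideal by $u\mapsto Yu$. For $m\ge3$ this algebra is all of $\aut M_p$. An element of $\s(\E,b)$ with $\xi=0$ is a constant.
\end{lemma}

\begin{proof}
The field \eqref{e:field} lies in $\aut M_p$ if and only if $(X+\bar X+\la)\rho=0$ for a real function $\la$ of $z$. In terms of $Y=\xi\dd+\bar\xi\db+\la$ this reads
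$$Ya=-aA,\qquad Yb=\im(a\cdot f).$$
These equations can be solved for $A$ and $f$ exactly when $Y\in\s(\E,b)$, and then $X$ is unique up to a vertical translation. The map $X\mapsto Y$ is a homomorphism, because the operators annihilating $\rho$ are closed under commutators. A vertical translation $V$ corresponds to $u=2iV\rho$, so $[X,V]$ corresponds to $Yu$. For $m\ge3$, lemma \ref{l:maps} applied to flows shows that every infinitesimal automorphism has the form \eqref{e:field}.

If $\xi=0$, then $-\la(z,\zeta)$ is an eigenvalue of $A(z)$ and so does not depend on $\zeta$. Being holomorphic and real, $\la$ is constant.
\end{proof}

In particular $\s(\E,b)$ is finite-dimensional, and it consists of the generators of the local one-parameter groups of self-equivalences of $(\E,b)$.

\section{Vertical translations of tubes and two-point interpolation}

For a set of integers $K=\{0=k_0<\dots<k_{m-1}\}$ let $\E_K$ be the module with the basis $y^{k_0},\dots,y^{k_{m-1}}$, taken at a point with $y>0$. In this section we find out when it is ample. Here $m\geq 1$ is arbitrary. The tool is the following theorem of P\'olya \cite{polya}, whose short proof we recall.

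\begin{lemma}\label{l:polya}
Let $J_0,J_1$ be sets of non-negative integers with $|J_0|+|J_1|=n$. Suppose that
$$n_s:=\#\{k\in J_0:k<s\}+\#\{k\in J_1:k<s\}\ge s\qquad(1\le s\le n).$$
Then for any complex $t_0\ne t_1$ the functionals $q\mapsto q^{(k)}(t_i)$, $k\in J_i$, $i=0,1$, form a basis in the dual of the space of polynomials of degree less than $n$.
\end{lemma}

\begin{proof}
After an affine change of the variable, $t_0=0$ and $t_1=1$. Suppose that all the functionals vanish on some $q\ne0$. We may take $q$ real. By induction and Rolle's theorem, $q^{(s-1)}$ has at least $n_s-s+1\ge1$ distinct zeros in $[0,1]$. For $s=\deg q+1$ this is absurd.
\end{proof}

We use two instances of the lemma. The first is $J_0=J_1=K$ and $n=2m$, where $K$ is a P\'olya set. Here $n_{2j+2}\geq n_{2j+1}\ge2j+2$. The second is $J_0=K$, $J_1=K\setminus\{k\}$ and $n=2m-1$, where $K$ is a strict P\'olya set and $k\in K$. Here $n_1\geq 1$, and $n_{2j+1}\geq n_{2j}\ge2j+1$ for $1\le j<m$.

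\begin{lemma}\label{l:poly}
Suppose that $\E$ has a basis $a$ depending only on $y$ and is invariant under $x\dd_x+y\dd_y$. If $a\cdot f\in\E_\R$, then the components of $f$ are polynomials.
\end{lemma}

\begin{proof}
Both $\dd_x$ and $x\dd_x+y\dd_y$ act on the finite-dimensional space $\E_\R$. Their commutator is $\dd_x$, so $\dd_x$ is nilpotent there. It remains to note that $\dd_x(a\cdot f)=a\cdot f'$.
\end{proof}

For $d\ge0$ consider the real linear map
$$\Lambda_d:\ (c_k)_{k\in K,\,k\le d}\longmapsto\im\sum c_k\,y^kz^{d-k},\qquad c_k\in\C,$$
with values in the space of real forms of degree $d$ in $x,y$. By lemma \ref{l:poly}, $(\E_K)_\R$ is the direct sum of the kernels of these maps.

\begin{lemma}\label{l:dim}
Let $K$ be a P\'olya set.

{\rm(a)} $\Lambda_d$ is surjective for $d\le2m-1$ and injective for $d\ge2m-1$.

{\rm(b)} $\dim(\E_K)_\R=d_K$.

{\rm(c)} A real function of $y$ can be written as $\im\sum y^{k_j}f_j(z)$ with $f_j\in\OO$ if and only if it is a polynomial of degree less than $2m$. In any such expression the $f_j$ are polynomials.
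\end{lemma}

\begin{proof}
The map $\Lambda_d$ is surjective, respectively injective, if and only if the forms $y^kz^{d-k}$, $y^k\bar z^{d-k}$ ($k\in K$, $k\le d$) span all complex forms of degree $d$, respectively are independent. Up to non-zero factors these forms are the derivatives $\dd_t^k(x+ty)^d$ at $t=\pm i$. Identify a linear functional $\ell$ on forms with the polynomial $q(t)=\ell((x+ty)^d)$, which is an arbitrary polynomial of degree at most $d$. Our forms then become the functionals $q^{(k)}(\pm i)$, and (a) follows from lemma \ref{l:polya}. Consequently
$$\dim(\E_K)_\R=\sum_{d=0}^{2m-2}\bigl(2\,\#\{k\in K:k\le d\}-d-1\bigr)=d_K .$$

In (c), polynomials of degree less than $2m$ have the required form by (a). Conversely, let $u=\sum y^{k_j}f_j$ and let $\im u$ depend only on $y$. Then $\dd_xu\in(\E_K)_\R$. By (a), $f_j'$ is a polynomial of degree at most $2m-2-k_j$, so $u$ is a polynomial of degree less than $2m$.
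\end{proof}

\begin{proposition}\label{p:ample}
The module $\E_K$ is ample if and only if $K$ is a strict P\'olya set. In this case there are non-zero $\gamma_0,\dots,\gamma_{m-1}\in\C$ such that
\begin{equation}\label{e:gamma}
\im\sum\gamma_j\,y^{k_j}q^{(k_j)}(z)\equiv0
\end{equation}
for all real polynomials $q$ of degree at most $2m-2$.
\end{proposition}

\begin{proof}
Let $K$ be strict. By lemma \ref{l:polya} with the nodes $z_0,\bar z_0$, the map $q\mapsto(q^{(k_j)}(z_0))_j\in\C^m$ is injective on real polynomials of degree at most $2m-2$. So its image is a real hyperplane. Let $\im\sum\gamma_jw_j=0$ be this hyperplane for $z_0=i$. If $\gamma_j=0$, we obtain a non-trivial linear relation between the functionals $q^{(k)}(\pm i)$, $k\in K\setminus\{k_j\}$, contrary to the second instance of lemma \ref{l:polya}. Applying the relation to the polynomial $t\mapsto q(x+ty)$, we get \eqref{e:gamma}. Thus the fields $\sum\gamma_jq^{(k_j)}(z)\dd_{w_j}$ are vertical translations, and their values fill a hyperplane.

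Suppose that $K$ is not a strict P\'olya set, and let $j\ge1$ be the least index with $k_j\ge2j$. Then $K'=\{k_0,\dots,k_{j-1}\}$ is a P\'olya set. Take a homogeneous $u\in(\E_K)_\R$ of degree $d$ and write $u=u'+u''$, where $u'$ collects the terms with $k\in K'$. The form $\im u'=-\im u''$ is divisible by $y^{2j}$. If $d<2j$, it vanishes. If $d\ge2j$, then $\im\dd_x^{\,d-2j+1}u'$ has degree $2j-1$ and is divisible by $y^{2j}$, so it vanishes. Since $\Lambda_{2j-1}$ is injective for $K'$, all coefficients of $u'$ are then zero. In both cases $\im u'=\im u''=0$. These are two independent real conditions on the values of vertical translations, so $\E_K$ is not ample.
\end{proof}

\section{Homogeneous ruled hypersurfaces: explicit presentation}

In this section we derive the list of the main theorem. We need one more class of modules. Let $L=\dd^m+\cdots$ be an operator with holomorphic coefficients, and let $V\subset\OO$ be its kernel. We call the module $\E_L=\OO\cdot\bar V=\ker\bar L$ \emph{split}. For example, $\E_{K_0}$ is split with $L=\dd^m$, and the module of $E^\varepsilon_P$ is split with $L=P(\dd)$. For a pair $(\E_L,b)$ we define the real function
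$$\kappa=L\bar Lb .$$

\begin{lemma}\label{l:split}
{\rm(a)} $\E_L$ is ample and $\dim(\E_L)_\R=m^2$.

{\rm(b)} $b\in\im\E_L$ if and only if $\kappa=0$.

{\rm(c)} The equivalences of two split pairs are exactly the $(\ph,\la)$ with $\la=\pm|g|^2$, where $g$ is holomorphic and
\begin{equation}\label{e:kappa}
V=g\,\ph^*\tilde V,\qquad\kappa=\la\,|\ph'|^{2m}\,\ph^*\tilde\kappa .
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $v=(v_j)$ be a basis of $V$. For every Hermitian matrix $H$ the function $\bar v\cdot Hv$ is real. These functions form a space of dimension $m^2$, and the vectors $Hv(z_0)$ fill a real hyperplane.

(b) The operators $L$ and $\bar L$ commute, so $L\bar L$ annihilates $\E_L+\bar\E_L$. Conversely, if $\kappa=0$, then $\bar Lb\in V\cdot\bar\OO$. Since $\bar L$ maps $\bar\OO$ onto itself, $b\in V\cdot\bar\OO+\ker\bar L=\bar\E_L+\E_L$. The real elements of this space form $\im\E_L$.

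(c) Let $\E_L=\la\ph^*\E_{\tilde L}$. Comparing Wronskians, we see that $\la^m$ is the product of a holomorphic and an antiholomorphic function. So $\log|\la|$ is harmonic and $\la=\pm|g|^2$. The antiholomorphic elements of $\E_L$ form $\bar V$, whence $V=g\ph^*\tilde V$. The converse is clear. Further,
\begin{equation}\label{e:conj}
L(g\,\ph^*u)=g\,(\ph')^m\,\ph^*(\tilde Lu),
\end{equation}
because both sides have the same kernel and the same leading term. By (b), the second condition in \eqref{e:eq} becomes the second condition in \eqref{e:kappa}.
\end{proof}

For $E_P^\varepsilon$ we have $\kappa=\varepsilon$. For $T_{K_0,\alpha}$ the function $\kappa=4^{-m}b_\alpha^{(2m)}$ is a non-zero multiple of $y^{\alpha-2m}$. For $R$ we find
\begin{equation}\label{e:R}
\db^mb=\frac{(m-1)!\,z^m}{1+|z|^2},\qquad \kappa=\frac{m!\,(m-1)!}{(1+|z|^2)^{m+1}} .
\end{equation}

We call a subalgebra of $\s(\E,b)$ \emph{transitive} if the values $\xi(z_0)$ of its elements span $\C$ over $\R$.

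\begin{lemma}\label{l:gauge}
Let $\mathfrak t\subset\s(\E,b)$ be a transitive subalgebra in which $\xi(z_0)=0$ implies $\la(z_0)=0$. Then, after dividing $\E$ and $b$ by a positive function, all elements of $\mathfrak t$ have $\la=0$.
\end{lemma}

\begin{proof}
The fields $\xi\dd+\bar\xi\db-\la\dd_s$ on $\C\times\R_s$ form a Lie algebra. By the hypothesis its local orbit through $(z_0,0)$ is a graph $s=s(z,\bar z)$. Then $Ye^s=0$ for all $Y\in\mathfrak t$, so $e^{-s}\circ Y\circ e^s$ is a vector field.
\end{proof}

\begin{proposition}\label{p:list}
Let $m\ge2$. Up to equivalence and a shift of the base point, the pairs with ample $\E$ and transitive $\s(\E,b)$ are exactly the pairs of $T_K$, $T_{K,\alpha}$, $E^\varepsilon_P$ and $R$, where $K$ is a strict P\'olya set.
\end{proposition}

\begin{proof}
Let $\mathfrak l$ be the real Lie algebra of the fields $\xi\dd$ coming from $\s(\E,b)$. Its complex span is a finite-dimensional transitive algebra of vector fields in one variable. By Lie's classical theorem it is contained in $\langle\dd,z\dd,z^2\dd\rangle_\C=\mathfrak{sl}(2,\C)$ in a suitable coordinate.

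We claim that either $\mathfrak l$ is conjugate to $\mathfrak{su}(2)$, or it has a 2-dimensional subalgebra which is transitive at a nearby point. A non-solvable real subalgebra of $\mathfrak{sl}(2,\C)$ is conjugate to $\mathfrak{su}(2)$, $\mathfrak{sl}(2,\R)$ or $\mathfrak{sl}(2,\C)$, and the last two contain $\langle\dd,z\dd\rangle_\R$. A solvable one is conjugate to an algebra of fields $(\alpha z+\beta)\dd$. If it contains all translations, we take them. If it contains exactly a real line of translations, all $\alpha$ are real and $\dim\mathfrak l=2$. If it contains no translations, again $\dim\mathfrak l=2$. This proves the claim.

A transitive 2-dimensional algebra is brought, by rectifying one of its fields, to the form $\langle\dd,i\dd\rangle_\R$ or to the form $\langle\dd,z\dd\rangle_\R$ with $\im z_0>0$. So there are three cases.

\smallskip
\emph{CASE 1: $\mathfrak l\supset\langle\dd,i\dd\rangle_\R$.} Lift the two fields to $\s(\E,b)$. The commutator of the lifts is a constant by lemma \ref{l:aut}. Its trace on the non-zero space $\E_\R$ vanishes, so this constant is zero. By lemma \ref{l:gauge} we may assume that $\dd_x,\dd_y\in\s(\E,b)$. Then $D$ has constant coefficients, that is, $\E=\E_L$ with $L=P(\dd)$. Since $b_x,b_y\in\im\E$, the function $\kappa$ is constant. Multiplying $b$ by a real number we make $\kappa=\varepsilon\in\{0,1\}$. Then $b-\varepsilon|\psi|^2\in\im\E$, and we obtain $E_P^\varepsilon$.

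\smallskip
\emph{CASE 2: $\mathfrak l\supset\langle\dd,z\dd\rangle_\R$.} Take lifts $Y_1,Y_0$ of $\dd,z\dd$. Then $[Y_1,Y_0]$ differs from $Y_1$ by a constant. Replacing $Y_1$ by this commutator, we get $[Y_1,Y_0]=Y_1$. By lemma \ref{l:gauge} we may assume that $Y_1=\dd_x$ and $Y_0=x\dd_x+y\dd_y$. Then each coefficient $e_j$ of $D$ is a constant multiple of $y^{-j}$, so $y^mD$ is a polynomial in $-2iy\db$. This last operator acts on functions of $y$ as $y\,d/dy$. Hence $\E$ has the basis
$$y^\mu\log^sy,$$
where $\mu$ runs over the roots of the polynomial and $s$ is less than the multiplicity of $\mu$.

Divide this basis into blocks according to the label $\beta=(\mu\bmod\Z,\,s)$, and put $\bar\beta=(\bar\mu\bmod\Z,\,s)$. Write $u=a\cdot f\in\E_\R$ as the sum of its parts $u_\beta$, with $u_\beta=0$ for absent blocks. The components of $f$ are polynomials by lemma \ref{l:poly}, and the monomials $x^iy^\nu\log^sy$ are linearly independent. So $u=\bar u$ means that $\overline{u_\beta}=u_{\bar\beta}$ for every $\beta$.

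Now evaluate at $z_0$. A block with $\beta\ne\bar\beta$ imposes two independent real conditions on $f(z_0)$. A block with $\beta=\bar\beta$ imposes one real condition, which involves only the coordinates of that block. Since $\E$ is ample, there is just one block, and $\beta=\bar\beta$. Thus the roots $\mu$ are simple, real and congruent modulo $\Z$. Multiplying by a real power $y^\alpha$ we obtain
$$\E=\E_K,\qquad \dd_x,\ \ x\dd_x+y\dd_y-\alpha\ \in\ \s(\E,b).$$
By proposition \ref{p:ample}, $K$ is a strict P\'olya set.

The operator $\dd_x$ maps $\E_K$ onto itself and $b_x\in\im\E_K$. So after subtracting an element of $\im\E_K$ we have $b=b(y)$. By lemma \ref{l:dim}(c), $yb'-\alpha b$ is a polynomial of degree less than $2m$. Differentiating $2m$ times we find $b^{(2m)}=c\,y^{\alpha-2m}$. Hence $b$ is a multiple of $b_\alpha$ plus a polynomial of degree less than $2m$, and this polynomial lies in $\im\E_K$. We obtain $T_K$ if $c=0$ and $T_{K,\alpha}$ otherwise.

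\smallskip
\emph{CASE 3: $\mathfrak l=\mathfrak{su}(2)$.} We may assume that $\mathfrak l$ generates the rotations of the Riemann sphere and that $z_0=0$. The algebra $\s(\E,b)$ is a central extension of $\mathfrak l$, so its commutant $\mathfrak t$ is mapped isomorphically onto $\mathfrak l$. If $Y\in\mathfrak t$ has $\xi(0)=0$, then $(Yu)(0)=\la(0)u(0)$. By ampleness $u\mapsto u(0)$ is a non-zero functional on $\E_\R$. So $\la(0)$ is a real eigenvalue in a finite-dimensional representation of $\mathfrak{su}(2)$, and $\la(0)=0$. By lemma \ref{l:gauge} we may assume that $\E$ and $b\bmod\im\E$ are invariant under rotations close to the identity.

The module $\E^1=(1+|z|^2)^{1-m}\E_{K_0}$ is also invariant, since it is generated by the invariant space spanned by the functions $z^i\bar z^j(1+|z|^2)^{1-m}$, $0\le i,j<m$. Let $D^1$ be its operator. If $D-D^1=c\,\db^{m-r}+\cdots$ with $c\not\equiv0$ and $r\ge1$, then $c\,d\bar z^r$ is an invariant differential. The rotations $z\mapsto e^{i\theta}z$ give $c(0)=0$, and transitivity gives $c\equiv0$. This contradiction shows that $\E=\E^1$.

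Multiply the pair by $(1+|z|^2)^{m-1}$. Now $\E=\E_{K_0}$, and a rotation $\ph$ acts with the factor $\la=|\ph'|^{1-m}$. By \eqref{e:kappa} we have $\kappa=|\ph'|^{m+1}\ph^*\kappa$, so $\kappa$ is a constant multiple of $(1+|z|^2)^{-m-1}$. In view of \eqref{e:R} we obtain $R$ or $T_{K_0}$.

\smallskip
Conversely, the listed modules are ample at every point by proposition \ref{p:ample} and lemma \ref{l:split}(a). For the tubes, $\s(\E,b)$ contains $\dd_x$ and $x\dd_x+y\dd_y-\alpha$ by lemma \ref{l:dim}(c), with any $\alpha$ in the case of $T_K$. By lemma \ref{l:split}(c), all translations give self-equivalences of the pair of $E_P^\varepsilon$, and all rotations give self-equivalences of the pair of $R$.
\end{proof}

\begin{remark}
The argument also shows what is special about $\C^3$. Let $M\subset\C^3$ be holomorphically non-degenerate and homogeneous under an algebra $\mathfrak h$ with an abelian ideal $\mathfrak a$ of codimension two. If $\mathfrak a$ has complex rank two, then $M$ is ruled as in lemma \ref{l:ruled}. The algebra $\mathfrak h$ normalizes $\mathfrak a$, so it consists of fields \eqref{e:field}, and $M$ is in our list with $m=2$. But rank three is now possible too. Then $\mathfrak a$ is an algebra of real translations, $\mathfrak h$ acts affinely, and $M$ is a tube over an affinely homogeneous surface. The orbits of types $A$ and $A_1$ in \cite{bk} arise in this way.
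\end{remark}

\section{Automorphism algebras of the hypersurfaces and their holomorphic classification}

In this section $m\ge3$. By lemmas \ref{l:maps} and \ref{l:aut} it is enough to find all equivalences between the listed pairs.

We use the following classical fact \cite{wil}. For an ordinary differential operator $\dd^m+e_1\dd^{m-1}+e_2\dd^{m-2}+\cdots$ put
$$I=e_2-\frac{m-1}{2m}\,e_1^2-\frac{m-1}2\,e_1' .$$
If the kernels of two such operators are related by $V=g\,\ph^*\tilde V$, then
\begin{equation}\label{e:wil}
I=(\ph')^2\,\ph^*\tilde I+\sigma_0\{\ph,z\},\qquad\sigma_0=\frac{m(m^2-1)}{12},
\end{equation}
where $\{\ph,z\}$ is the Schwarzian derivative. Apply this to $D$, regarded as an operator in $\bar z$ with the parameter $z$. The Schwarzian term is then antiholomorphic. So the function $\tau=\dd I$ satisfies
\begin{equation}\label{e:tau}
\tau=\ph'\,\bigl(\overline{\ph'}\bigr)^2\,\ph^*\tilde\tau\qquad\text{whenever }\E=\la\ph^*\tilde\E .
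\end{equation}
For a split module $\tau=0$.

\begin{lemma}\label{l:K}
Let $K\ne K_0$. Then $\E_K$ is not equivalent to a split module. If $\E_K=\la\ph^*\E_{\tilde K}$, then $\tilde K=K$, $\la$ is constant, and $\ph=cz+d$ with $c>0$, $d\in\R$.
\end{lemma}

\begin{proof}
For fixed $z$, in the variable $t=\log(\bar z-z)$ the equation $Du=0$ has the solutions $e^{k_jt}$. Its invariant $I$ in this variable is $-\sigma_K/2$, where
$$\sigma_K=\frac1m\sum_{i<j}(k_i-k_j)^2 .$$
Clearly $\sigma_K\ge\sigma_{K_0}=\sigma_0$, with equality only for $K=K_0$. By \eqref{e:wil},
$$I=\frac{\sigma_0-\sigma_K}{2(\bar z-z)^2},\qquad\tau=\frac{\sigma_0-\sigma_K}{(\bar z-z)^3}\ne0 .$$
This proves the first claim. Equation \eqref{e:tau} becomes
$$(\sigma_0-\sigma_K)(\im\ph)^3=(\sigma_0-\sigma_{\tilde K})\,|\ph'|^2\,\overline{\ph'}\,y^3 .$$
So $\ph'$ is real, hence constant, and $\im\ph$ is proportional to $y$. Both are positive, so $\ph$ has the stated form and $\E_K=\la\E_{\tilde K}$. The Wronskians of the two standard bases are constant multiples of powers of $y$. Hence the product of $\la^m$ and some power of $y$ is holomorphic and real, and $\la=Cy^s$. But $y^\mu\in\E_K$ only for $\mu\in K$, so $K=\tilde K+s$. Both sets start at $0$, so $s=0$.
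\end{proof}

We call $P$ \emph{special} if its roots are $\mu,\mu+\delta,\dots,\mu+(m-1)\delta$ for some $\mu,\delta\in\C$. Let $V_P$ be the kernel of $P(\dd)$, and let $V_0=\langle1,z,\dots,z^{m-1}\rangle$. For special $P$ we have
\begin{equation}\label{e:special}
V_P=e^{\mu z}\ph^*V_0,\qquad\text{where }\ph=e^{\delta z}\text{ if }\delta\ne0,\quad\ph=z\text{ if }\delta=0 .
\end{equation}

\begin{lemma}\label{l:P}
{\rm(a)} $V_0=g\,\ph^*V_0$ if and only if $\ph$ is a M\"obius map and $g=C(\ph')^{(1-m)/2}$.

{\rm(b)} Let $V_P=g\,\ph^*V_Q$, where $P$ is not special. Then $Q$ is not special, $\ph=cz+d$ and $g=Ce^{\nu z}$. The map $t\mapsto ct+\nu$ takes the roots of $Q$ to the roots of $P$.
\end{lemma}

\begin{proof}
(a) By \eqref{e:wil}, $\ph$ must be a M\"obius map. For such a map $\ph^*V_0=(\ph')^{(m-1)/2}V_0$, and only constant factors preserve $V_0$.

(b) Call an operator flat if its kernel has the form $g\,\ph^*V_0$. Under \eqref{e:conj} the coefficients $e_1,e_2$ of $L$ depend only on $g$, $\ph$ and the coefficients $\tilde e_1,\tilde e_2$ of $\tilde L$. If a flat operator has $e_1=e_2=0$, then $\ph$ is a M\"obius map by \eqref{e:wil}. So its kernel is $g_1V_0$ for some function $g_1$, and $e_1=0$ makes $g_1$ constant. Thus this operator is $\dd^m$. It follows that any flat operator is determined by its $e_1,e_2$.

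There is a special polynomial $P^\flat$ with $\deg(P-P^\flat)\le m-3$, since the sum of the roots and the sum of their squares can be prescribed by the choice of $\mu,\delta$. Define $Q^\flat$ in the same way. The pair $(\ph,g)$ transforms $Q^\flat(\dd)$ into a flat operator with the same $e_1,e_2$ as $P(\dd)$, that is, into $P^\flat(\dd)$. Hence \eqref{e:conj} also holds for the differences $(P-P^\flat)(\dd)\neq 0$ and $(Q-Q^\flat)(\dd)$. They have the same order $m-r$ with $r\ge3$, and their leading coefficients show that $(\ph')^r$ is constant. So $\ph=cz+d$. The Wronskians of $V_P$ and $V_Q$ are exponential functions, hence so is $g$. The statement about the roots follows, and with it the fact that $Q$ is not special.
\end{proof}

\begin{proposition}\label{p:class}
Statements {\rm(2)} and {\rm(3)} of the main theorem hold, with $\s=\s(\E,b)$.
\end{proposition}

\begin{proof}
The ideal $\E_\R$ has dimension $d_K$ for the tubes and $m^2$ for the split modules, so for (3) we only have to find $\s$. By lemmas \ref{l:split}, \ref{l:K} and \ref{l:P}, hypersurfaces from different cases below are inequivalent.

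\smallskip
\emph{CASE 1: $T_K$ and $T_{K,\alpha}$ with $K\ne K_0$.} By lemmas \ref{l:K} and \ref{l:dim}(c), the set $K$ is an invariant, and the equivalences are the maps $\ph=cz+d$ ($c>0$, $d\in\R$) with constants $\la$ such that
$$b^{(2m)}(y)=\la\,c^{2m}\,\tilde b^{(2m)}(cy).$$
Since $b_\alpha^{(2m)}$ is a non-zero multiple of $y^{\alpha-2m}$, these hypersurfaces are pairwise inequivalent. For a self-equivalence of $T_K$ the parameters $c,d,\la$ are free. For $T_{K,\alpha}$ they are subject only to $\la=c^{-\alpha}$.

\smallskip
\emph{CASE 2: $E_P^\varepsilon$ with $P$ not special.} By lemmas \ref{l:split}(c) and \ref{l:P}(b), an equivalence with $E_Q^{\tilde\varepsilon}$ is given by $\ph=cz+d$ and $\la=\pm|Ce^{\nu z}|^2$, where $t\mapsto ct+\nu$ takes the roots of $Q$ to those of $P$ and $\varepsilon=\la|c|^{2m}\tilde\varepsilon$. So $\varepsilon=\tilde\varepsilon$, and $\nu=0$ if $\varepsilon=1$. Conversely, such data give an equivalence for any $P$, special or not. We obtain (a) and (b) of statement (2). A self-equivalence close to the identity has $c=1$ and $\nu=0$, since $P$ has two distinct roots. Hence $\s=\langle\dd_x,\dd_y,1\rangle$ for $\varepsilon=0$ and $\s=\langle\dd_x,\dd_y\rangle$ for $\varepsilon=1$.

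\smallskip
\emph{CASE 3: $T_{K_0}$, $T_{K_0,\alpha}$, $R$, and $E^\varepsilon_P$ with $P$ special.} By \eqref{e:special} we may assume that $V=V_0$. By lemmas \ref{l:split}(c) and \ref{l:P}(a), an equivalence is then a M\"obius map $\ph$ together with a real constant $C\ne0$ such that
$$\kappa=C\,|\ph'|^{m+1}\ph^*\tilde\kappa .$$
We have $\kappa=0$ exactly for $T_{K_0}$ and $E^0_P$. This gives (c), and $\s=\mathfrak{sl}(2,\C)\oplus\R$.

If $\kappa\ne0$, then $C$ is determined by $\ph$. Put $h=|\kappa|^{-1/(m+1)}$. The condition on $\ph$ is that $h$ be a constant multiple of $|\ph'|^{-1}\ph^*\tilde h$. Since $(\ph')^{-1/2}$ is an affine function, such a map preserves the tensors
$$\Phi=\frac{\dd^2h}h\,dz^2,\qquad\Omega=\dd\db\log h\;|dz|^2 .$$
We compute $\kappa$ for $E_P^1$ from \eqref{e:kappa} and \eqref{e:special}. Up to a constant factor it is $|e^{-\mu z}|^2$ if $\delta=0$, and $|z^{-m-\mu/\delta}|^2$ if $\delta\ne0$. Omitting constant factors in $h$, and making a linear change of $z$ in the second row, we get the following table.
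$$\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|c|c}
&h&\Phi/dz^2&\Omega/|dz|^2\\ \hline
T_{K_0,2m};\ \ E^1_P,\ \delta=\mu=0&1&0&0\\
E^1_P,\ \delta=0,\ \mu\ne0&|e^z|^2&1&0\\
E^1_P,\ \delta\ne0&|z^s|^2,\ \ s=\frac{m+\mu/\delta}{m+1}&\frac{s(s-1)}{z^2}&0\\
T_{K_0,\alpha},\ \alpha\ne2m&y^s,\ \ s=\frac{2m-\alpha}{m+1}&-\frac{s(s-1)}{4y^2}&-\frac s{4y^2}\\
R&1+|z|^2&0&\frac1{(1+|z|^2)^2}
\end{array}$$

In the third row, reversing the order of the roots replaces $s$ by $1-s$. So $s(s-1)$ determines the roots of $P$ up to a common factor. The values $s=0,1$ correspond to roots of the form $\delta',2\delta',\dots,m\delta'$, and for $s=0$ we have $h=1$ as in the first row. This gives (d). For the other values of $s$ the quadratic differential $\Phi$ has two double poles on the Riemann sphere, with the invariant coefficient $s(s-1)$. In the second row it has a single pole, and in the first row it vanishes. Hence the first three rows admit no equivalences besides (b) and (d). The M\"obius maps close to the identity which preserve $h$ up to a constant factor are the affine maps in the first row, the translations in the second, and the maps $z\mapsto cz$ in the third ($s\ne0,1$). So $\s$ is $\mathfrak{aff}(1,\C)$, $\R^2$ and $\R^2$ respectively.

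In the last two rows $\Omega$ is a non-zero multiple of the hyperbolic or the spherical metric. Its sign and its curvature distinguish all these hypersurfaces from each other, and $\Omega\ne0$ separates them from the first three rows. Moreover, $\s$ is contained in $\mathfrak{sl}(2,\R)$ or $\mathfrak{su}(2)$ respectively. The whole algebra preserves $h$ for $R$, and also for $s=1$, that is, for $\alpha=m-1$. For $s\ne1$ the invariance of $\Phi/\Omega$ forces $\ph'$ to be real, so $\s=\mathfrak{aff}(1,\R)$.
\end{proof}

\begin{corollary}\label{c:iso}
The isotropy subalgebra of a listed hypersurface has dimension at least $m-1$. Equality holds exactly for $T_{K,\alpha}$ with $K=\{0,1,3,\dots,2m-3\}$.
\end{corollary}

\begin{proof}
For a strict P\'olya set $\sum k_j\le(m-1)^2$, with equality only for this $K$. So $d_K\ge3m-2$, while $m^2>3m-2$. It remains to subtract $2m+1$ from the dimensions in the table.
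\end{proof}

\begin{corollary}\label{c:tube}
Suppose that $P$ is not special, its roots $\mu_j$ have distinct moduli, and no two of them are linearly dependent over $\R$. Then $E_P^1$ is not equivalent to a tube.
\end{corollary}

\begin{proof}
A tube has an abelian algebra of automorphisms of dimension $m+1$ and complex rank $m+1$. Since $\dim\s=2$, such an algebra would meet $\E_\R$ in a space of dimension at least $m-1\ge2$. By the rank condition this space would be annihilated by some $\xi\dd+\bar\xi\db\in\s$ with $\xi\in\C\setminus\{0\}$. But the eigenvalues of this operator on $\E_\R\otimes\C$ are $\xi\mu_j+\overline{\xi\mu_k}$, and at most one of them is zero.
\end{proof}

\begin{corollary}\label{c:pa}
Let $K\ne K_0$, and let $M$ be $T_K$ or $T_{K,\alpha}$. Every biholomorphism between two germs of $M$ extends to a polynomial automorphism of $\C^{m+1}$ preserving $M$.
\end{corollary}

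\begin{proof}
The mapping has the form \eqref{e:map}. By lemma \ref{l:K}, $\ph=cz+d$ and $\la$ is constant, so $A$ is constant. By lemma \ref{l:dim}(c), $f$ is polynomial. The identity $\la\cdot\tilde\rho\circ F=\rho$ extends to $y>0$ by analyticity.
\end{proof}

\section{Local transitive actions of the model algebras $\g_{2m-1}$ on hypersurfaces in $\C^{m+1}$}

In this section $m\ge2$ and $n=2m-1$. The algebra $\g_n$ is spanned by two elements $X_0,X_1$ and an abelian ideal $\mathfrak a=\{Z_q\}$, where $q$ runs over the real polynomials in $t$ of degree less than $n$. The relations are
$$[X_1,X_0]=X_1,\qquad[X_1,Z_q]=Z_{q'},\qquad[X_0,Z_q]=Z_{tq'-nq}.$$
In the realization from the introduction, $\dd_{z_j}$ is a multiple of $Z_{t^{n-j}}$. For a set $K=\{k_0<\dots<k_{m-1}\}\subset\{0,\dots,n-1\}$ the same relations are satisfied by the fields
$$B_K:\quad X_1=\dd_z,\qquad X_0=z\dd_z+\sum(n-k_j)w_j\dd_{w_j},\qquad Z_q=\sum q^{(k_j)}(z)\dd_{w_j}.$$
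An action has \emph{type $B_K$} if it is equivalent to the germ of this action at a point with $\im z\ne0$.

\begin{proposition}\label{p:actions}
Let $\g_n$ act near $p\in\C^{m+1}$ so that the orbit of $p$ is a real hypersurface. Then either the action has type $B_K$ for a unique P\'olya set $K$, or $m=2$ and $\mathfrak a$ has complex rank three at $p$. Conversely, for a P\'olya set $K$ all orbits of $B_K$ in $\{\im z\ne0\}$ are hypersurfaces.
\end{proposition}

\begin{proof}
Extend the action to $\g_n^\C$ by complex linearity, and let $\mathfrak q$ be the subalgebra of the elements vanishing at $p$. Since $\dim\g_n=2m+1$, the orbit is a hypersurface if and only if $\mathfrak q\cap\bar{\mathfrak q}=0$. In that case $\g_n^\C$ is transitive near $p$, so $\dim\mathfrak q=m$. Being the local action on the corresponding homogeneous space, the action is determined by $\mathfrak q$ up to a biholomorphism.

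We regard $\mathfrak w=\mathfrak q\cap\mathfrak a^\C$ as a space of polynomials and consider the image of $\mathfrak q$ in $\g_n^\C/\mathfrak a^\C$. This image is non-zero, for otherwise $\dim\mathfrak w=m>n/2$ and $\mathfrak w\cap\bar{\mathfrak w}\ne0$. If it contains $X_1$, then $\mathfrak w$ is closed under differentiation. Since $\mathfrak w$ cannot contain the real polynomial $1$, it is zero. Then $m=\dim\mathfrak q=2$, and we are in the exceptional case.

Otherwise the image is spanned by $X_0-z_0X_1$ for some $z_0\in\C$, and
$$\mathfrak q=\mathfrak w+\C\,(X_0-z_0X_1+Z_r),\qquad\dim\mathfrak w=m-1,$$
with a complex polynomial $r$. The space $\mathfrak w$ is invariant under $(t-z_0)\,d/dt$, so it is spanned by powers of $t-z_0$. In other words,
$$\mathfrak w=\{q:\ q^{(k)}(z_0)=0\ \text{ for }k\in K\},\qquad|K|=m .$$
Thus $\mathfrak q$ is the complex isotropy algebra of $B_K$ at the point $z=z_0$, $w_j=-r^{(k_j)}(z_0)/(n-k_j)$.

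If $z_0$ is real, then $\mathfrak w=\bar{\mathfrak w}\ne0$. If not, then $\mathfrak q\cap\bar{\mathfrak q}=\mathfrak w\cap\bar{\mathfrak w}$. For a P\'olya set this space is zero by lemma \ref{l:polya}. If $k_j>2j$ for some $j$, it is non-zero, because the polynomials of degree at most $2j$ are subject to at most $2j$ conditions. So the orbit is a hypersurface if and only if $\im z_0\ne0$ and $K$ is a P\'olya set.

It remains to show that $K$ is an invariant. We have $[\g_n,\g_n]=\R X_1+\mathfrak a$. The further terms of the lower central series of this algebra are the spaces of polynomials of degree less than $s$, for $s=n-1,\dots,1$, and $\mathfrak a$ is the centralizer in it of the largest of them. Hence automorphisms of $\g_n$ preserve $\mathfrak a$ and the degrees of polynomials. But $K$ is the complement in $\{0,\dots,n-1\}$ of the set of degrees occurring in $\mathfrak w$.
\end{proof}

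For $m=2$ the sets $\{0,1\}$ and $\{0,2\}$ give the types $A_0$ and $B$ of \cite{bk}, and the exceptional case consists of the types $A$ and $A_1$.

\begin{proposition}\label{p:orbits}
Let $K$ be a P\'olya set, let $l$ be the largest index with $k_l=2l$, and put $K'=\{k_j-2l:\ j\ge l\}$. Then $K'$ is a strict P\'olya set, and every orbit of type $B_K$ is equivalent to $T_{K'}\times\C^l$.
\end{proposition}

\begin{proof}
Put $m'=m-l$ and $k_j'=k_{l+j}-2l$. By the choice of $l$ we have $k'_0=0$ and $k_j'<2j$ for $j\ge1$. Let $\gamma_j$ be the numbers from proposition \ref{p:ample} for $K'$. The function
$$y^{1-2m'}\,\im\sum_{j<m'}\gamma_j\,y^{k'_j}w_{l+j}$$
is invariant under $X_1$ and $X_0$. It is invariant under $Z_q$ by \eqref{e:gamma}, applied to $q^{(2l)}$. So the orbits are open pieces of its level sets. Replacing $z$ by $-z$ if necessary and rescaling the $w_j$, we bring an orbit to the form
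$$\sum y^{k_j'}\im w_{l+j}=\beta\,y^{2m'-1},\qquad y>0,\quad\beta\in\R.$$
The right-hand side lies in $\im\E_{K'}$ by lemma \ref{l:dim}(c), so it can be removed.
\end{proof}

We can now assemble the results.

\begin{proof}[Proof of the main theorem]
Let $M$ be homogeneous and satisfy $(*)$. Lemma \ref{l:cyl} gives the factor $M'$. If $M'\subset\C^{m+1}$ with $m\ge3$, then by lemma \ref{l:ruled} it is ruled and its module is ample. By lemma \ref{l:aut} the algebra $\s(\E,b)$ is transitive, so $M'$ is in the list by proposition \ref{p:list}. Conversely, for a listed hypersurface the vertical translations are transitive on the fibres of $z$, and $\s(\E,b)$ is transitive on the base. So the hypersurface is homogeneous and satisfies $(*)$. Its Levi form and its order of non-degeneracy are given by lemma \ref{l:maps}. This proves (1).

Statements (2) and (3) form proposition \ref{p:class}.

The actions and the orbits in (4) are found in propositions \ref{p:actions} and \ref{p:orbits}. Every strict P\'olya set $K'$ with $m-l\ge1$ elements occurs, namely for $K=\{0,2,\dots,2l-2\}\cup(K'+2l)$. The hypersurface $T_{\{0\}}$ is a piece of a hyperplane, and the other $T_{K'}$ are holomorphically non-degenerate. So by lemma \ref{l:cyl} the product $T_{K'}\times\C^l$ determines $|K'|$ and the equivalence class of $T_{K'}$. There is only one strict P\'olya set of each of the sizes $1$ and $2$, and for $|K'|\ge3$ different sets give inequivalent tubes by (2).
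\end{proof}

\end{document}
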